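\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}

\title{The Optimal Expansion of Large Low-Diameter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well must a $d$-regular graph of diameter $k$ expand if its size is a $(1-\eps)$-fraction of the Moore Bound? Dinitz, Schapira and Shahaf proved that, for constant $k$, its nontrivial eigenvalues are $O(\eps^{1/k})d$ in absolute value. We determine the asymptotically exact answer. For all $d$ and $k$, these eigenvalues are at most $\eps^{1/k}d+2\sqrt d+1$ in absolute value. Our main result is that this is optimal for every diameter and every $\eps\in(0,1)$: for all large $d$, a single graph has eigenvalues asymptotic to both $\eps^{1/k}d$ and $-\eps^{1/k}d$, and has edge expansion $(1-\eps^{1/k}+o(1))d/2$, the least possible. This follows from a characterization of the reversible Markov chains that arise as approximate quotients of large low-diameter graphs: Doeblin's condition is necessary and sufficient. We also improve the general guarantee on vertex expansion by a factor approaching four, which cannot be increased when the graph is a small fraction of the Moore Bound.
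\end{abstract}

\section{Introduction}

Good expanders have low diameter~\cite{HLW}. The converse fails in general, but Dinitz, Schapira and Shahaf~\cite{DSS} showed that it holds for graphs that are nearly as large as their degree and diameter allow. They gave guarantees on the spectral, edge and vertex expansion of such graphs, and asked how far these guarantees are from the truth.

Answering this requires graphs that are both very large and poorly expanding, and the two demands pull against each other. In a graph of nearly maximum size, most pairs of vertices are joined by just one short path. Rewiring such a graph to create a sparse cut destroys many of these paths, while a single pair of vertices left too far apart raises the diameter. We show that a sparse cut can nevertheless be built in at exactly the cost in size that counting predicts. The same holds for any other pattern of edge densities among a bounded number of parts.

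\subsection{The Degree/Diameter Problem}

A \emph{$(d,k)$-graph} is a simple $d$-regular graph of diameter $k$. Its size $n$ is at most the \emph{Moore Bound} $\mu_{d,k}$, which is $(1+o(1))d^k$ for fixed $k$. The degree/diameter problem asks how closely this bound can be approached; see~\cite{MS} for a survey. Graphs of size $(1-o(1))\mu_{d,k}$ were long known only for $k\in\{2,3,5\}$ (apart from complete graphs). Recently, Cames van Batenburg and Korsky~\cite{CK} constructed them for every $k$, proving a conjecture of Bollob\'as. Further families appear in~\cite{ILMP}.

The main technical theorem of~\cite{DSS} bounds a degree-$k$ polynomial in each nontrivial eigenvalue by $\mu_{d,k}-n$. Let $\lambda(G)$ be the largest absolute value of a nontrivial eigenvalue. Two consequences are drawn there, both for constant $k$: if $n\ge\mu_{d,k}-O(d^{k/2})$ then $\lambda(G)=O(\sqrt d)$, and if $n\ge(1-\eps)\mu_{d,k}$ then $\lambda(G)=O(\eps^{1/k})d$. Cioab\u{a}, Koolen, Mimura, Nozaki and Okuda~\cite{CKMNO} extended the polynomial inequality to hypergraphs and combined it with linear programming bounds.

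For $k=2$, known graphs show that the inequality is asymptotically tight at isolated values of $\eps$. For example, the MMS graphs~\cite{MMS} have $\eps\to1/9$ and an eigenvalue asymptotic to $-d/3$. For $k\ge3$ we know of no earlier result showing even that the exponent $1/k$ is correct.

\subsection{Our Results}

Table~\ref{tab} summarizes our results. Definitions are given in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Guarantee in~\cite{DSS}} & \textbf{Our guarantee} & \textbf{Our construction}\\ \hline
$\lambda(G)/d$ & $O(\eps^{1/k})$ & $\eps^{1/k}$ & $\eps^{1/k}$\\ \hline
$h_e(G)/d$ & $\max\left\{\frac{\alpha}{2k},\frac{1-O(\eps^{1/k})}{2}\right\}$ & $\frac{1-\eps^{1/k}}{2}$ & $\frac{1-\eps^{1/k}}{2}$\\ \hline
$\phi_V(G)$ & $\frac{\alpha}{2(k-1)+\alpha}$ & $\max\left\{\frac{2\alpha}{k-1+2\alpha},\frac{4\gamma}{2+3\gamma}\right\}$ & $\le 2\left(1-\eps^{1/(k-1)}\right)$\\ \hline
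\end{tabular}
\caption{Expansion of $(d,k)$-graphs of size at least $\alpha\mu_{d,k}$, for general fixed $k$, omitting terms that vanish as $d\to\infty$. Here $\eps=1-\alpha$ and $\gamma=1-\eps^{1/k}$.}
\label{tab}
\end{table}

Section~\ref{sec:alg} contains the main results. We first derive, from the polynomial inequality of~\cite{DSS}, one explicit eigenvalue bound that contains both of its consequences and holds for all $d$ and $k$. This deduction is short. The substantial part is the matching construction, which shows that
\[
\lim_{d\to\infty}\ \max\left\{\frac{\lambda(G)}{d}\ :\ G\text{ is a $(d,k)$-graph of size at least }(1-\eps)\mu_{d,k}\right\}=\eps^{1/k}
\]
for every $k\ge2$ and $\eps\in(0,1)$. The construction also allows $\eps$ to tend to zero like a small negative power of $\log d$. It is a special case of Theorem~\ref{thm:real}, which determines exactly which reversible Markov chains can describe the edge densities between the parts of a graph of given degree, diameter and relative size.

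In Section~\ref{sec:comb} we turn to combinatorial expansion. We obtain the optimal guarantee for edge expansion, and a guarantee for vertex expansion that is optimal to first order as $\alpha\to0$ or $k\to\infty$.

\medskip\noindent\textbf{Our technique.}
We start from a graph of~\cite{CK} and take its product with a multigraph that has the desired edge densities. The product has many walks between any two vertices, so it is far too small for its degree. We then replace each vertex by a vector space over $\F_p$, and each edge by the translations in an affine subspace. This is a voltage lift~\cite{Gross}. The closest use of such lifts that we know is by Mizuno~\cite{Miz}, who chooses directions that span the whole space along a route, so that one walk reaches an entire fiber.

Spanning the whole space would waste all but one of our walks. We instead arrange that all the chosen walks between two given vertices span the \emph{same hyperplane}. Each pair of vertices receives a private coordinate, which defines its hyperplane. The offsets in this coordinate can be set without affecting any other pair. Setting them by the path numbering of Ball and Larus~\cite{BL} makes the walks fill all $p$ translates of the hyperplane.

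\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$ and $k\ge2$.

\medskip\noindent\textbf{Graph expansion.}
Let $G$ be a connected $d$-regular graph on $n$ vertices, with adjacency matrix $A$ and eigenvalues $d=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. Put $\lambda(G)=\max\{|\lambda_2|,|\lambda_n|\}$. The edge expansion and the vertex expansion of $G$ are
\[
h_e(G)=\min_{0<|S|\le n/2}\frac{|e(S,S^c)|}{|S|},\qquad
\phi_V(G)=\min_{0<|S|\le n/2}\frac{|N(S)|}{|S|},
\]
where $e(S,S^c)$ is the set of edges leaving $S$, and $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$. We use the standard inequality $h_e(G)\ge(d-\lambda_2)/2$~\cite{HLW}.

\medskip\noindent\textbf{The Moore Bound.}
This is $\mu_{d,k}=1+d\sum_{i=0}^{k-1}(d-1)^i$. Define the Geronimus polynomials by $P_0=1$, $P_1=x$, $P_2=x^2-d$ and $P_j=xP_{j-1}-(d-1)P_{j-2}$ for $j\ge3$. Let $F_k=\sum_{j=0}^kP_j$. We rely on two published results.

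\begin{theorem}[{\cite[Theorem 3.1]{DSS}}]\label{thm:dss}
Every eigenvalue $\lambda<d$ of a $(d,k)$-graph of size $n$ satisfies $|F_k(\lambda)|\le\mu_{d,k}-n$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.1 and its proof]{CK}}]\label{thm:ck}
Fix $k$. For every prime power $q$ there is a regular graph of diameter $k$, with degree less than $(q+1)^{2k}$ and with $(1+O(1/q))q^{2k^2}$ vertices.
\end{theorem}

By the Moore Bound, the degree in Theorem~\ref{thm:ck} is $(1+O(1/q))q^{2k}$.

\medskip\noindent\textbf{Markov chains.}
A \emph{reversible chain} $(M,\pi)$ consists of a stochastic matrix $M$ on a finite set of states and a positive probability vector $\pi$ with $\pi_aM(a,b)=\pi_bM(b,a)$. We call it \emph{$(\alpha,k)$-mixing} if it satisfies Doeblin's condition
\[
M^k(a,b)\ge\alpha\,\pi_b\qquad\text{for all states }a,b.
\]
A $d$-regular graph of size $n$ \emph{realizes $(M,\pi)$ with error $\eta$} if its vertices can be partitioned into classes $V_a$, one for each state, so that:
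\begin{itemize}
\item $|V_a|$ is within $\eta n$ of $\pi_an$;
\item the number of neighbors in $V_b$ of each vertex of $V_a$ is within $\eta d$ of $M(a,b)d$;
\item no edge joins $V_a$ to $V_b$ when $a\ne b$ and $M(a,b)=0$.
\end{itemize}

\section{Diameter vs.\ Algebraic Expansion}\label{sec:alg}

We begin with the guarantee.

\begin{theorem}\label{thm:upper}
Let $\theta>0$, and let $G$ be a $(d,k)$-graph of size $n\ge(1-\theta^k)\mu_{d,k}$. Then
\[
\lambda(G)\le\theta d+\frac1\theta+1 .
\]
\end{theorem}

Taking $\theta=\max\{\eps^{1/k},d^{-1/2}\}$ shows that $n\ge(1-\eps)\mu_{d,k}$ implies
\begin{equation}\label{eq:upper}
\lambda(G)\le\eps^{1/k}d+2\sqrt d+1 .
\end{equation}
This contains both the additive and the multiplicative theorem of~\cite{DSS}, with constants that do not depend on $k$. Our main theorem says that the leading term cannot be improved, at either end of the spectrum.

\begin{theorem}\label{thm:sharp}
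Fix $k\ge2$ and $\alpha_0>0$. Let $\eps=\eps(d)$ satisfy $(\log d)^{-1/(20k^2)}\le\eps\le1-\alpha_0$, and put $\theta=\eps^{1/k}$. For every sufficiently large $d$ there is a $(d,k)$-graph $G$ of size $n\ge(1-\eps)\mu_{d,k}$ with
\[
\lambda_2=(\theta+o(\theta))d,\qquad \lambda_n=-(\theta+o(\theta))d,\qquad h_e(G)=(1-\theta+o(\theta))\frac d2 .
\]
\end{theorem}

In particular, Theorem~\ref{thm:dss} is asymptotically an equality for these graphs. Taking $\eps=1/k$ and $d$ large in terms of $k$ shows that size alone does not force expansion when the diameter is unbounded.

\begin{corollary}
There are $(d_k,k)$-graphs $G_k$ of size $(1-o(1))\mu_{d_k,k}$ with $h_e(G_k)=o(d_k)$ as $k\to\infty$.
\end{corollary}

We deduce Theorem~\ref{thm:sharp} from the following characterization.

\begin{theorem}\label{thm:real}
Fix $k\ge2$, and put $\eta=(\log d)^{-1/(10k^2)}$.
\begin{enumerate}
\item Let $(M,\pi)$ be an $(\alpha,k)$-mixing reversible chain, with $\alpha>0$. For every sufficiently large $d$, some $(d,k)$-graph of size $(\alpha+O(\eta))\mu_{d,k}$ realizes $(M,\pi)$ with error $O(\eta)$. The implied constants and the threshold for $d$ depend only on $k$ and on positive lower bounds for $\alpha$ and $\min_a\pi_a$.
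\item Conversely, suppose that a fixed reversible chain is realized with error $o(1)$ by $(d,k)$-graphs of size $(\alpha+o(1))\mu_{d,k}$, along some sequence $d\to\infty$. Then the chain is $(\alpha,k)$-mixing.
\end{enumerate}
\end{theorem}

The rest of this section proves these three theorems.

\subsection{Bounding the nontrivial eigenvalues (proof of Theorem~\ref{thm:upper})}

Put $\kappa=d-1$. For $z\ge\sqrt\kappa$ and $j\ge0$, let
\[
U_j(z)=z^j\sum_{i=0}^j\left(\frac{\kappa}{z^2}\right)^i,
\]
and set $U_{-1}=U_{-2}=0$. With $x=z+\kappa/z$ we have $U_j=xU_{j-1}-\kappa U_{j-2}$ for $j\ge1$. By induction, $P_j(x)=U_j-U_{j-2}$. Since $P_j$ has the same parity as $j$, the sums telescope:
\[
F_k(x)=U_k+U_{k-1},\qquad F_k(-x)=(-1)^k(U_k-U_{k-1}).
\]
Moreover, $U_j(z)/z^j$ is nonincreasing, so
\begin{equation}\label{eq:mono}
U_j(z)\ge(z/\kappa)^j\,U_j(\kappa)\qquad\text{for }\sqrt\kappa\le z\le\kappa .
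\end{equation}
At $z=\kappa$ we have $U_j(\kappa)=1+\kappa+\dots+\kappa^j$, and hence
\[
\mu_{d,k}=U_k(\kappa)+U_{k-1}(\kappa)=(\kappa+1)U_{k-1}(\kappa)+1\le(\kappa+2)U_{k-1}(\kappa).
\]

Let $\lambda<d$ be an eigenvalue. If $|\lambda|\le2\sqrt\kappa$ we are done, since $\theta d+1/\theta\ge2\sqrt d$. Otherwise write $|\lambda|=z+\kappa/z$ with $\sqrt\kappa<z\le\kappa$. Theorem~\ref{thm:dss} gives $|F_k(\lambda)|\le\theta^k\mu_{d,k}$.

If $\lambda>0$, then~\eqref{eq:mono} gives $F_k(\lambda)\ge(z/\kappa)^k\mu_{d,k}$, so $z\le\theta\kappa$. If $\lambda<0$, then $U_k\ge zU_{k-1}$ and~\eqref{eq:mono} give
\[
|F_k(\lambda)|\ge(z-1)(z/\kappa)^{k-1}U_{k-1}(\kappa).
\]
Therefore $(z-1)^k\le(z-1)z^{k-1}\le\theta^k(\kappa+2)\kappa^{k-1}\le\theta^kd^k$.

In both cases $z\le\theta d+1$. The function $z+\kappa/z$ is increasing for $z\ge\sqrt\kappa$, so $|\lambda|\le\theta d+1+\kappa/(\theta d+1)\le\theta d+1+1/\theta$. \qed

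\subsection{Lifting a base graph}

The next lemma is the core of the construction. It turns $p$ walks between each pair of vertices into an extra factor of $p$ in the size of the graph.

\begin{lemma}\label{lem:lift}
Let $B$ be a simple $r$-regular graph of diameter at most $k$ on $n_0\ge2$ vertices. Let $I$ be a set of $s$ indices, put $t=\binom{n_0+1}{2}s^2$, and let $p>kt^2s^{k-1}$ be prime. Let $Q$ be a symmetric $I\times I$ matrix with entries in $\{0,1,\dots,p\}$, such that every entry of $Q^k$ is at least $p$.

Then there is a simple graph of diameter at most $k$ on $V(B)\times I\times\F_p^{kt+1}$ in which, for all $i,i'\in I$, every vertex with index $i$ has at least $rQ(i,i')p^t$ and at most $(r+2k)Q(i,i')p^t$ neighbors with index $i'$.
\end{lemma}

\noindent\textbf{Routes, bundles and demands.}
Add $k$ loops at every vertex of $B$, and orient all edges and loops arbitrarily. For each unordered pair $\{u,v\}$ of vertices, allowing $u=v$, name one end $u$ and fix a \emph{route} from $u$ to $v$. It consists of a shortest path followed by distinct loops at $v$, for a total of exactly $k$ distinct edges. Loops are traversed along their orientation. Different pairs have routes with different edge sets: the path determines the pair when $u\ne v$, and the loops determine it when $u=v$.

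A \emph{bundle} is a triple $\beta=(e,i,i')$, where $e$ is an edge or loop and $i,i'\in I$. If $e$ is oriented from $u$ to $v$, then $\beta$ joins $(u,i)$ to $(v,i')$. Let $K$ be the multigraph on $V(B)\times I$ that has $Q(i,i')$ parallel edges in this bundle, each oriented from $(u,i)$ to $(v,i')$.

A \emph{demand} is a triple $\omega=(T,i,i')$, where $T$ is a route and $i,i'\in I$. The set $\Omega$ of demands has size $t$. Let $u_0,\dots,u_k$ be the successive vertices of $T$. Each sequence of indices $i=i_0,i_1,\dots,i_k=i'$ determines bundles $\beta_1,\dots,\beta_k$, where $\beta_h$ lies over the $h$th edge of $T$ and, read in the direction of $T$, leads from $(u_{h-1},i_{h-1})$ to $(u_h,i_h)$. We call $(\beta_1,\dots,\beta_k)$ an \emph{itinerary} of $\omega$. There are $ts^{k-1}$ itineraries in all. Let $\cB(\omega)$ be the set of bundles that occur in itineraries of $\omega$. Every edge and loop lies on a route, so every bundle occurs in some itinerary.

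\begin{claim}\label{cl:private}
If $(\beta_1,\dots,\beta_k)$ is an itinerary of $\omega$ and $\omega'\ne\omega$, then $\beta_h\notin\cB(\omega')$ for some $h$.
\end{claim}

\begin{proof}
If the two demands have different routes, then these have different edge sets of the same size. So some $\beta_h$ lies over an edge that the route of $\omega'$ does not use. Otherwise the demands differ in their initial or final index. As no edge occurs twice on a route, we get $\beta_1\notin\cB(\omega')$ in the first case and $\beta_k\notin\cB(\omega')$ in the second.
\end{proof}

\noindent\textbf{Choosing the subspaces.}
Index the coordinates of $\Gamma=\F_p^{kt+1}$ by $\Omega\cup\Omega_0$, where $\Omega_0$ is a set of $(k-1)t+1$ further coordinates.

\begin{claim}\label{cl:span}
There are $t$-dimensional subspaces $H_\beta\subseteq\Gamma$, one for each bundle, such that for every demand $\omega$ and every itinerary $(\beta_1,\dots,\beta_k)$ of $\omega$,
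\[
H_{\beta_1}+\dots+H_{\beta_k}=\{x\in\Gamma:x_\omega=0\}.
\]
\end{claim}

\begin{proof}
For each bundle $\beta$, let $Z_\beta$ be a $(kt+1)\times t$ matrix whose row $\omega$ is zero whenever $\beta\in\cB(\omega)$. All remaining entries of these matrices are distinct indeterminates. For an itinerary of $\omega$, row $\omega$ of the block matrix $[Z_{\beta_1}\mid\dots\mid Z_{\beta_k}]$ is zero. Delete this row, and consider the determinant of the resulting $kt\times kt$ matrix.

This determinant is a nonzero polynomial. Indeed, by Claim~\ref{cl:private} each of the $t-1$ rows $\omega'\ne\omega$ can be assigned to a block in which it consists of indeterminates. No block receives more than $t-1$ rows. The rows of $\Omega_0$ consist of indeterminates in every block, and we distribute them so that each block has exactly $t$ rows. This matches the rows to the columns through nonzero entries. The bundles $\beta_h$ are distinct, so all nonzero entries are distinct indeterminates, and the corresponding monomial does not cancel.

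The product of the determinants over all itineraries is thus a nonzero polynomial over $\F_p$ of degree $kt^2s^{k-1}<p$. Hence it is nonzero at some point. Evaluate the matrices at this point, and let $H_\beta$ be the column space of $Z_\beta$. Along an itinerary of $\omega$, the $kt$ columns are independent and lie in the hyperplane $x_\omega=0$, so they span it. In particular, each $H_\beta$ has dimension $t$.
\end{proof}

\noindent\textbf{Choosing the offsets.}
Fix a demand $\omega=(T,i,i')$. An \emph{$\omega$-walk} is a walk in $K$ that follows an itinerary of $\omega$. Since $Q$ is symmetric, there are $Q^k(i,i')$ such walks. The following is the numbering of Ball and Larus~\cite{BL}.

\begin{claim}\label{cl:number}
The edges $\ell$ of $K$ in the bundles of $\cB(\omega)$ can be given integer weights $w_\omega(\ell)$ so that the total weights of the $\omega$-walks are $0,1,\dots,Q^k(i,i')-1$.
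\end{claim}

\begin{proof}
The $\omega$-walks are the source-to-sink paths of a layered directed multigraph. Its layer $0$ is $\{i\}$, its layer $k$ is $\{i'\}$, and its other layers are copies of $I$. Each edge of $K$ appears in it at most once, because $T$ repeats no edge. Let $\nu(y)$ count the paths from a node $y$ to the sink. Order the edges leaving each node, and let the weight of an edge be the sum of $\nu$ over the heads of the earlier edges leaving the same node. By induction backwards from the sink, the paths from $y$ have total weights $0,\dots,\nu(y)-1$.
\end{proof}

We now give every edge $\ell$ of $K$, in a bundle $\beta$, an offset $b_\ell\in\Gamma$. Its coordinate $\omega\in\Omega$ is $0$ if $\beta\notin\cB(\omega)$. Otherwise it is $w_\omega(\ell)$ or $-w_\omega(\ell)$ modulo $p$, according as the route of $\omega$ traverses the edge under $\beta$ along or against its orientation.

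We choose the coordinates in $\Omega_0$ one edge at a time, so that the cosets $b_\ell+H_\beta$ within each bundle are distinct. This is possible because there are $p^{(k-1)t+1}\ge p^{t+1}$ choices, and each of the at most $p-1$ earlier edges of the bundle excludes at most $p^t$ of them.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
For every edge $\ell$ of $K$, oriented from $z$ to $z'$ and lying in the bundle $\beta$, join $(z,x)$ to $(z',y)$ whenever $y-x\in b_\ell+H_\beta$. Discard loops and repeated edges; this does not affect distances.

A vertex of $B$ meets $r+2k$ edge-ends, counting the loops. For a vertex of the lift with index $i$, each of these ends supplies at most $Q(i,i')p^t$ neighbors with index $i'$. The $r$ ends that are not on loops supply exactly this many each, and all these neighbors are distinct, because $B$ is simple and the cosets within a bundle are distinct. This proves the degree bounds.

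Now take two vertices $(u,i,x)$ and $(v,i',y)$, named so that the route $T$ of $\{u,v\}$ runs from $u$ to $v$. Let $\omega=(T,i,i')$. Since $Q^k(i,i')\ge p$, Claim~\ref{cl:number} gives an $\omega$-walk $\ell_1,\dots,\ell_k$ whose total weight is $y_\omega-x_\omega$ modulo $p$. Let $(\beta_1,\dots,\beta_k)$ be its itinerary. Put $\sigma_h=1$ if the walk traverses $\ell_h$ along its orientation, and $\sigma_h=-1$ otherwise. By the choice of offsets, coordinate $\omega$ of $y-x-\sum_h\sigma_hb_{\ell_h}$ is zero. Claim~\ref{cl:span} therefore gives vectors $g_h\in H_{\beta_h}$ with
\[
y-x=\sum_{h=1}^k(\sigma_hb_{\ell_h}+g_h).
\]
The $h$th summand is an allowed step over $\ell_h$. So the two vertices are at distance at most $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

The second part is a count. From a vertex of $V_a$, there are $(M^k(a,b)+o(1))d^k$ walks of length $k$ that end in $V_b$. They must reach all but $O(d^{k-1})$ of the $(\alpha\pi_b+o(1))d^k$ vertices of $V_b$. Hence $M^k(a,b)\ge\alpha\pi_b$.

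We prove the first part. Note that $\alpha\le1$, and that the number of states is at most $1/\min_a\pi_a=O(1)$.

\medskip\noindent\textbf{The base graph and the indices.}
Apply Theorem~\ref{thm:ck} with $q$ a power of $2$ in $[1/\eta,2/\eta]$. This gives an $r$-regular graph $B$ of diameter $k$ on $n_0$ vertices, where
\[
1/\eta\le r=O(\eta^{-2k}),\qquad n_0=(1+O(\eta))r^k .
\]
Put $m=\lceil1/\eta\rceil$. Let $I$ be a disjoint union of sets $I_a$, one for each state, of even sizes $m_a=2\lceil m\pi_a/2\rceil$. Then $m\pi_a\le m_a\le m\pi_a+2$, and $s=|I|=(1+O(\eta))m$. The parameter $t$ of Lemma~\ref{lem:lift} is $O(\eta^{-4k^2-2})$, so $t\le\sqrt{\log d}$ for large $d$.

\medskip\noindent\textbf{The prime.}
Define $R(x)=r(m/\alpha)^{1/k}x^{t+1/k}$. Let $x$ solve $R(x)=(1-C\eta)d$, where $C$ is a constant chosen below. Then $\log x\ge\frac12\sqrt{\log d}$ for large $d$. By the prime number theorem with its classical error term, there is a prime $p$ with $x(1-(\log x)^{-3})\le p\le x$. Since $(t+1)(\log x)^{-3}=O(1/\log d)$, we get
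\[
(1-(C+1)\eta)d\le R(p)\le(1-C\eta)d .
\]
Also, $p$ eventually exceeds any fixed power of $1/\eta$. In particular $p>kt^2s^{k-1}$.

\medskip\noindent\textbf{The matrix.}
Put $D=(p/(\alpha m^{k-1}))^{1/k}$, so that $R(p)=rmDp^t$ and $D\ge1/\eta$. For $i\in I_a$ and $i'\in I_b$, set
\[
Q(i,i')=\left\lceil D\,M(a,b)/\pi_b\right\rceil .
\]
This matrix is symmetric by reversibility. Its entries are $O(p^{1/k})$, and so are at most $p$. Summing over sequences of states $a=c_0,c_1,\dots,c_k=b$, we find
\[
Q^k(i,i')\ge D^k\sum_{c_1,\dots,c_{k-1}}\ \prod_{h=1}^{k-1}m_{c_h}\prod_{h=1}^k\frac{M(c_{h-1},c_h)}{\pi_{c_h}}
\ge D^km^{k-1}\frac{M^k(a,b)}{\pi_b}\ge\alpha D^km^{k-1}=p .
\]
Thus Lemma~\ref{lem:lift} applies. Let $G_1$ be the graph it produces, and let $V_a$ consist of the vertices with index in $I_a$. The size of $G_1$ is even, and equals
\[
n=n_0sp^{kt+1}=(1+O(\eta))\,\alpha R(p)^k=(\alpha+O(\eta))\mu_{d,k}.
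\]
Furthermore, $|V_a|/n=m_a/s=\pi_a+O(\eta)$.

For $i\in I_a$ and $i'\in I_b$ we have $m_bQ(i,i')=mD(M(a,b)+O(\eta))$. As $2k/r=O(\eta)$, each vertex of $V_a$ has $(M(a,b)+O(\eta))R(p)$ neighbors in $V_b$, and it has none if $M(a,b)=0$. The implied constant here does not depend on $C$. We may therefore fix $C$ so that all degrees of $G_1$ lie between $(1-O(\eta))d$ and $(1-\eta)d$.

\medskip\noindent\textbf{Making the graph regular.}
The last step is a standard switching argument, given in Appendix~\ref{app:pad}.

\begin{claim}\label{cl:pad}
$G_1$ is a spanning subgraph of a simple $d$-regular graph $G$ in which every new edge lies inside a class or joins classes $V_a,V_b$ with $M(a,b)>0$.
\end{claim}

Each vertex gains $O(\eta d)$ neighbors, so $G$ realizes $(M,\pi)$ with error $O(\eta)$. Its diameter is at most $k$, and is exactly $k$ because $n>\mu_{d,k-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

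Let $\eta$ be as in Theorem~\ref{thm:real}, so that $\theta\ge\eps\ge\eta^{1/2}$. Put $\eps'=\eps-\eta^{3/4}$ and $\rho=(\eps')^{1/k}=\theta-o(\theta)$. Take four states with the uniform distribution, and let
\[
M=(1-\rho)\frac J4+\rho\,\Sigma ,
\]
where $J$ is the all-ones matrix and $\Sigma$ is the permutation matrix of $(1\,2)(3\,4)$. This chain is reversible. Since $M^k=(1-\eps')J/4+\eps'\Sigma^k$, it is $(1-\eps',k)$-mixing. By Theorem~\ref{thm:real}, it is realized with error $O(\eta)$ by a $(d,k)$-graph $G$ of size
\[
n=(1-\eps'+O(\eta))\mu_{d,k}\ge(1-\eps)\mu_{d,k}.
\]

The vectors $(1,1,-1,-1)$ and $(1,-1,1,-1)$ are eigenvectors of $M$ with eigenvalues $\rho$ and $-\rho$. Extend them to $\pm1$-valued vectors $f$ and $g$ on $V(G)$ that are constant on classes. Then $f$ has mean $O(\eta)$, and
\[
\langle f,Af\rangle=(\rho+O(\eta))dn,\qquad\langle g,Ag\rangle=(-\rho+O(\eta))dn .
\]
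The Rayleigh quotients of $f$ minus its mean and of $g$ give $\lambda_2\ge(\rho-O(\eta))d$ and $\lambda_n\le(-\rho+O(\eta))d$.

Let $S$ be the smaller of $V_1\cup V_2$ and $V_3\cup V_4$. Every vertex of $S$ has $(1-\rho+O(\eta))d/2$ neighbors outside $S$, so $h_e(G)\le(1-\rho+O(\eta))d/2$.

Since $\eta=o(\theta)$ and $\sqrt d=o(\theta d)$, the three opposite inequalities follow from~\eqref{eq:upper} and $h_e(G)\ge(d-\lambda_2)/2$. \qed

\section{Diameter vs.\ Combinatorial Expansion}\label{sec:comb}

\noindent\textbf{Edge expansion.}
Inequality~\eqref{eq:upper} and Theorem~\ref{thm:sharp} together give the optimal guarantee.

\begin{theorem}\label{thm:edge}
Let $\alpha\in(0,1)$. Every $(d,k)$-graph of size at least $\alpha\mu_{d,k}$ satisfies
\[
h_e(G)\ge\left(1-(1-\alpha)^{1/k}\right)\frac d2-\sqrt d-\frac12 .
\]
For fixed $k$ and $\alpha$ and every sufficiently large $d$, some such graph attains this bound up to $o(d)$.
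\end{theorem}

The coefficient $1-(1-\alpha)^{1/k}$ exceeds the coefficient $\alpha/k$ of~\cite{DSS} for every $\alpha\in(0,1)$. For $k=2$ it agrees asymptotically with the refined bound proved there, which is therefore sharp.

\medskip\noindent\textbf{Vertex expansion.}
The following theorem is proved in Appendix~\ref{app:vertex}.

\begin{theorem}\label{thm:vertex}
Fix $k\ge2$ and $\alpha\in(0,1)$, and put $\gamma=1-(1-\alpha)^{1/k}$. As $d\to\infty$, every $(d,k)$-graph of size at least $\alpha\mu_{d,k}$ satisfies
\[
\phi_V(G)\ge\max\left\{\frac{2\alpha}{k-1+2\alpha},\ \frac{4\gamma}{2+3\gamma}\right\}-o(1).
\]
For every sufficiently large $d$, some such graph has $\phi_V(G)\le2\left(1-(1-\alpha)^{1/(k-1)}\right)+o(1)$.
\end{theorem}

The first term in the maximum extends to all diameters the refined bounds of~\cite{DSS} for $k=2$ and $k=3$. The upper and lower bounds agree to first order in two regimes. As $\alpha\to0$, both are asymptotic to $2\alpha/(k-1)$, which is four times the general guarantee of~\cite{DSS}. As $k\to\infty$ with $\alpha$ fixed, both are asymptotic to $\frac2k\ln\frac1{1-\alpha}$.

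\section{Conclusion and Open Questions}

For every fixed diameter and every fixed fraction of the Moore Bound, we have determined the worst possible spectral and edge expansion as the degree grows. Several questions remain.
(1)~\textbf{Smaller deficits.} Theorem~\ref{thm:upper} holds for all $\eps$, but we prove it tight only when $\eps$ is at least a negative power of $\log d$. Is it tight when $\eps=d^{-c}$ for a small constant $c>0$? We do not know whether the threshold $d^{k/2}$ in the additive theorem of~\cite{DSS} is optimal.
(2)~\textbf{Vertex expansion.} What is the exact value between the two bounds of Theorem~\ref{thm:vertex}?
(3)~\textbf{Bounded degree.} Our graphs have degree much larger than their diameter. Must graphs of fixed degree and size $\Omega(\mu_{d,k})$, if they exist for arbitrarily large $k$, have a spectral gap bounded away from zero?

\begin{thebibliography}{99}
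\bibitem{BL} T.~Ball and J.~R.~Larus. Efficient path profiling. In \emph{Proc.\ 29th IEEE/ACM International Symposium on Microarchitecture}, 46--57, 1996.
\bibitem{CK} W.~Cames van Batenburg and S.~Korsky. Asymptotically attaining the Moore bound. arXiv:2608.03965, 2026.
\bibitem{CKMNO} S.~M.~Cioab\u{a}, J.~H.~Koolen, M.~Mimura, H.~Nozaki and T.~Okuda. On the spectrum and linear programming bound for hypergraphs. arXiv:2009.03022, 2020.
\bibitem{DSS} M.~Dinitz, M.~Schapira and G.~Shahaf. Large low-diameter graphs are good expanders. arXiv:1611.01755. Journal version: Approximate Moore graphs are good expanders, \emph{J.~Combin.\ Theory Ser.~B} 141:240--263, 2020. Theorem numbers refer to the arXiv version.
\bibitem{Gross} J.~L.~Gross. Voltage graphs. \emph{Discrete Math.} 9:239--246, 1974.
\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull.\ Amer.\ Math.\ Soc.} 43:439--561, 2006.
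\bibitem{ILMP} K.~Isham, K.~Lakhotia, L.~Monroe and F.~Petrini. Kronecker products, polarity quotients and large graph constructions. arXiv:2608.27253, 2026.
\bibitem{MMS} B.~D.~McKay, M.~Miller and J.~\v{S}ir\'a\v{n}. A note on large graphs of diameter two and given maximum degree. \emph{J.~Combin.\ Theory Ser.~B} 74:110--118, 1998.
\bibitem{MS} M.~Miller and J.~\v{S}ir\'a\v{n}. Moore graphs and beyond: a survey of the degree/diameter problem. \emph{Electron.\ J.~Combin.}, Dynamic Survey DS14, 2nd edition, 2013.
\bibitem{Miz} R.~Mizuno. New lower bounds for the degree/diameter problem via interaction with a browser-accessible LLM. arXiv:2606.15860, 2026.
\end{thebibliography}

\appendix

\section{Proofs for Algebraic Expansion}\label{app:pad}

\begin{proof}[Proof of Claim~\ref{cl:pad}]
We first fix parities. Call a state $a$ \emph{odd} if $\sum_{v\in V_a}(d-\deg v)$ is odd. Since $n$ is even, the number of odd states is even. The graph on the states with edges $\{a,b\}$, for $a\ne b$ and $M(a,b)>0$, is connected because $M^k$ is positive. Pair up the odd states, join each pair by a path in this graph, and take the symmetric difference of the paths. For each edge $\{a,b\}$ that remains, add one new edge between $V_a$ and $V_b$. This is possible since each class has $\Omega(d^2)$ vertices.

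The resulting graph $G_2$ has $O(1)$ new edges and no odd state. Its deficiencies $f(v)=d-\deg_{G_2}v$ lie between $\eta d/2$ and $d$.

Fix a class $V_a$. Among the simple graphs $F$ on $V_a$ that share no edge with $G_2$ and have $\deg_Fv\le f(v)$ for all $v$, take one with the most edges. It suffices to show that every vertex is \emph{saturated}, meaning $\deg_Fv=f(v)$.

Suppose not. By parity, there are two distinct unsaturated vertices $x,y$, or there is a vertex $x=y$ that lacks at least two edges. By maximality, the unsaturated vertices form a clique in $G_2\cup F$, so there are at most $d+1$ of them. Hence $F$ has at least $(|V_a|-d-1)\eta d/4=\Omega(\eta d^3)$ edges. At most $2d(d+1)$ of these meet the closed neighborhoods of $x$ and $y$ in $G_2\cup F$. For large $d$, some edge $vw$ of $F$ therefore avoids both neighborhoods. Replacing $vw$ by $xv$ and $yw$ contradicts maximality.
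\end{proof}

\section{Proofs for Combinatorial Expansion}\label{app:vertex}

We prove Theorem~\ref{thm:vertex}. For the lower bounds, let $0<|S|\le n/2$, let $X=N(S)$, and let $Y$ be the set of remaining vertices. Put $s=|S|/n$ and $\phi=|X|/|S|$. We may assume $\phi\le1$.

\medskip\noindent\textbf{The first lower bound.}
Let $W$ be the principal submatrix of $A/d$ on $X$. For $v\in X$, let $u(v)$ and $w(v)$ be the fractions of its neighbors that lie in $S$ and in $Y$, respectively. Then $(I-W)\mathbf 1=u+w$. Since $u$ is positive, every row sum of $W$ is less than $1$, and $(I-W)^{-1}=\sum_{j\ge0}W^j$.

Put $h=(I-W)^{-1}w$. Both $h$ and $\mathbf 1-h=(I-W)^{-1}u$ are nonnegative. Therefore
\[
\sum_{j\ge1}\langle u,W^{j-1}w\rangle=\langle u,h\rangle=\langle(I-W)(\mathbf 1-h),h\rangle\le\langle\mathbf 1-h,h\rangle\le\frac{|X|}4 .
\]

Every walk from $S$ to $Y$ contains a segment that starts in $S$, makes $j\ge1$ consecutive visits to $X$, and ends in $Y$. For given $j$, there are $d^{j+1}\langle u,W^{j-1}w\rangle$ such segments. In a walk of length $l\le k$, a segment has at most $k-1$ possible positions, and $d^{l-j-1}$ completions in each position. So at most $(k-1)d^l|X|/4$ walks of length $l$ lead from $S$ to $Y$. Summing over $l\le k$ and using the diameter, we obtain
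\[
|S||Y|\le(1+o(1))\frac{(k-1)d^k|X|}4\le(1+o(1))\frac{(k-1)n|X|}{4\alpha}.
\]
Now $|Y|/n=1-s(1+\phi)\ge(1-\phi)/2$. Hence $2\alpha(1-\phi)\le(1+o(1))(k-1)\phi$, which rearranges to $\phi\ge2\alpha/(k-1+2\alpha)-o(1)$.

\medskip\noindent\textbf{The second lower bound.}
Let $g$ equal $1$ on $S$, $\frac12$ on $X$ and $0$ on $Y$. Its variance under the uniform distribution is
\[
\operatorname{Var}g=\frac s4\left(4+\phi-s(2+\phi)^2\right)\ge\frac s4\left(2-\phi-\frac{\phi^2}2\right)\ge\frac s4\left(2-\frac{3\phi}2\right).
\]
Only edges that meet $X$ have different values of $g$ at their ends, and these values differ by $\frac12$. Thus
\[
(d-\lambda_2)\,n\operatorname{Var}g\le\sum_{vv'\in E(G)}(g(v)-g(v'))^2\le\frac{d|X|}4=\frac{dns\phi}4 .
\]
By~\eqref{eq:upper}, $d-\lambda_2\ge(\gamma-o(1))d$. So $(\gamma-o(1))(2-3\phi/2)\le\phi$, and $\phi\ge4\gamma/(2+3\gamma)-o(1)$.

\medskip\noindent\textbf{The upper bound.}
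Put $a=1-(1-\alpha)^{1/(k-1)}$. Every graph on $n$ vertices has $\phi_V\le1+O(1/n)$, so if $a\ge\frac12$ we may take the graph of Theorem~\ref{thm:sharp}. Suppose that $a<\frac12$, and consider the reversible chain
\[
M=\begin{pmatrix}1-a&a&0\\ \frac12&0&\frac12\\ 0&a&1-a\end{pmatrix},\qquad\pi=\frac{(1,\,2a,\,1)}{2+2a}.
\]
The vectors $(1,1,1)$, $\sqrt{1+a}\,(1,0,-1)$ and $(\sqrt a,-1/\sqrt a,\sqrt a)$ are orthonormal in $L^2(\pi)$. They are eigenvectors of $M$ with eigenvalues $1$, $1-a$ and $-a$. Consequently the ratios $M^k(i,j)/\pi_j$ take the values
\[
1\pm(1+a)(1-a)^k+a(-a)^k,\qquad 1-(-a)^k,\qquad 1+(-a)^k/a .
\]
The first two values are at least
\[
1-(1-a)^{k-1}+a^2\left((1-a)^{k-1}-a^{k-1}\right)\ge\alpha,
\]
and the last two are at least $1-a^{k-1}\ge\alpha$. So the chain is $(\alpha,k)$-mixing.

Carry out this calculation with $\alpha+\eta^{1/2}$ in place of $\alpha$, which changes $a$ by $o(1)$, and apply Theorem~\ref{thm:real}. We obtain a $(d,k)$-graph of size at least $\alpha\mu_{d,k}$ with no edges between $V_1$ and $V_3$. If $S$ is the smaller of these two classes, then $|S|\le n/2$ and $N(S)\subseteq V_2$. Hence $\phi_V(G)\le|V_2|/|S|=2a+o(1)$. \qed

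\end{document}
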